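\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\mlt}{Mlt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb F}

\title{The structure and the orders of finite Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe finite Moufang loops $Q$ modulo their nuclei. If $Q$ has no subloop
of index two then $Q/N(Q)$ is built from a nilpotent loop, a central layer,
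groups $\PSL_2(q)$ and Paige loops. If $Q$ has odd order then $Q$ and its inner
mapping group are isomorphic modulo their Fitting radicals, and $Q$ is the
product of its nucleus and a subloop with nilpotent derived subloop. A
nonassociative Moufang loop of odd order $n$ exists if and only if $n$ is
divisible by $3^4$, by $p^5$, or by $qp^3$ with $q\mid p-1$, for some primes
$p$, $q$. This completes the determination of the orders of nonassociative
Moufang loops.
\end{abstract}

\maketitle

\section{Introduction}

A group $Q$ is tied to its inner mapping group by the isomorphism
$Q/Z(Q)\cong\inn{Q}$. In a loop, conjugation need not be a homomorphism and
there are inner mappings other than conjugations, so it is not clear how much of
this tie remains. Nagy and Vojt\v{e}chovsk\'y \cite{NV} showed that a trace of
it survives in Moufang loops of odd order: if $\inn{Q}$ is abelian then so is
$Q/Z(Q)$. They also showed that this fails in even order, and suggested looking
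at such questions through groups with triality.

What survives when nothing is assumed about $\inn{Q}$? To answer this one has to
know where in a finite Moufang loop the associative law can fail. The two ends of
the theory are classical. Moufang loops of prime power order are nilpotent and
those of odd order are solvable \cite{Gl,GW}, while the nonassociative finite
simple Moufang loops are the Paige loops, which come from octonion algebras over
finite fields \cite{Doro,Li}. Less is known in between. Grishkov and Zavarnitsine
\cite{GZ2} constructed nonassociative extensions of abelian groups by
two-dimensional linear groups and by Paige loops. Cs\"org\H{o} \cite{Cs},
answering a question of Phillips, proved that a nontrivial Moufang loop of odd
order has a nontrivial nucleus $N(Q)$.

A basic test for any structure theory is the following question, which goes back
to Chein \cite{Ch}: for which $n$ is there a nonassociative Moufang loop of order
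$n$? Chein and Rajah \cite{CR} settled the even case: there is one of order $2m$
if and only if there is a nonabelian group of order $m$. For odd $n$ there are
examples of order $3^4$ \cite{Bruck}, of order $p^5$ \cite{NaVa}, and of order
$qp^3$ when $q\mid p-1$ \cite{Ra}. Associativity has been proved for many
particular shapes of $n$, see for instance \cite{ChRa,Ch,Le,LR,Ra} and the survey
in \cite{CR}, but to our knowledge the general odd case has remained open.

In this paper we prove a structure theorem for all finite Moufang loops $Q$ with
no subloop of index two (Theorem \ref{th:main}). It says that, apart from a
nilpotent layer and a central layer, only the groups $\PSL_2(q)$ and the Paige
loops occur outside of the nucleus. For $Q$ of odd order we deduce that
\begin{equation}\label{eq:fitting}
    Q/F(Q)\cong\inn{Q}/F(\inn{Q}),
\end{equation}
where $F$ denotes the largest nilpotent normal subloop (Theorem \ref{th:inn}),
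and that $Q=N(Q)H$ for a subloop $H$ whose derived subloop is nilpotent (Theorem
\ref{th:split}). Finally, we answer the question about orders (Theorem
\ref{th:orders}): \emph{the odd orders of nonassociative Moufang loops are
precisely the odd multiples of $3^4$, of $p^5$, and of $qp^3$ with $q\mid p-1$,
where $p$, $q$ are primes.}

Our main tool is the group with triality generated by the Bol reflections of $Q$.
We classify the ways in which it can act on its chief factors. For nonabelian
chief factors this follows the lines of \cite{Doro,GZ1} and rests on \cite{Li}.
The abelian chief factors are handled by Clifford theory and a parity argument in
the $3$-net. The tensor cubes of two-dimensional spaces that we meet there are
the triality modules used in \cite{GZ2}. Cs\"org\H{o}'s theorem is recovered
along the way. The last section is an associator calculation in a minimal
nonassociative loop, a setting familiar from \cite{LR,Ra}.

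\section{Prerequisites}

\subsection{Notation}

We follow \cite{NV} and let mappings act on the right. The translations
$yL_x=xy$, $yR_x=yx$ of a loop $Q$ generate the group $\mlt{Q}$. The stabilizer
of $1$ is the \emph{inner mapping group} $\inn{Q}$, generated by the mappings
$T(x)=R_xL_x^{-1}$, $L(x,y)=L_xL_yL_{yx}^{-1}$ and $R(x,y)=R_xR_yR_{xy}^{-1}$.
The partitions of $Q$ invariant under $\mlt{Q}$ are the partitions into cosets of
normal subloops. A \emph{chief factor} of $Q$ is a minimal normal subloop of a
factor loop of $Q$.

Commutators and associators are defined by $xy=(yx)[x,y]$ and
$(xy)z=(x(yz))[x,y,z]$. We write $N(Q)$, $Z(Q)$, $A(Q)$ and $Q'$ for the nucleus,
the center, the associator subloop and the derived subloop. Nilpotent means
centrally nilpotent. A \emph{$p$-loop} is a loop whose order is a power of the
prime $p$, and $O_{p'}(Q)$ is the largest normal subloop of order prime to $p$.
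The Fitting subgroup of a group $G$ is $F(G)$.

From now on, $Q$ is a finite Moufang loop.

\subsection{Moufang loops}

The following facts are in \cite[Chapter VII]{Bruck}. Any two elements of $Q$
generate a group, and so do any three elements with $[x,y,z]=1$. The left, middle
and right nuclei coincide, and $N(Q)$ is normal. We have
\begin{equation}\label{eq:LR}
    L(x,y)^{-1}=L(y,x),\qquad R(x,y)=L(x^{-1},y^{-1}).
\end{equation}
Every $\varphi\in\inn{Q}$ preserves powers and has a \emph{companion}, that is,
an element $c$ with $x\varphi\cdot(y\varphi\cdot c)=(xy)\varphi\cdot c$ for all
$x$, $y$. The mapping $L(x,y)$ has a companion in $\langle x,y\rangle'$.

By \cite{Gl,GW}, $Q$ is nilpotent if and only if it is a direct product of loops
of prime power order. If $|Q|$ is odd then the order of every subloop divides
$|Q|$, by \cite{Gl}.

\begin{lemma}\label{lm:nuclear}
Let $V\le N(Q)$ be a normal subloop of $Q$. Write $v^x=vT(x)$ for $v\in V$. Then:
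\begin{enumerate}
\item[(i)] all $L(x,y)$, $R(x,y)$ are trivial on $V$, and $x\mapsto T(x)|_V$ is a
homomorphism $Q\to\aut{V}$; in particular, $A(Q)$ centralizes $V$,
\item[(ii)] $(xv)\varphi=x\varphi\cdot v\varphi$ and
$(vx)\varphi=v\varphi\cdot x\varphi$ for $x\in Q$, $v\in V$, $\varphi\in\inn{Q}$,
\item[(iii)] $[x,y,z]$ depends only on the cosets $xV$, $yV$, $zV$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (i) is clear. The second follows from $vx=xv^x$, which gives
$v(xy)=(xy)(v^x)^y$ and $(vw)x=x(v^xw^x)$. For (ii), use a companion of $\varphi$
and $v\varphi\in N(Q)$. For (iii), note that $(ux\cdot vy)\cdot wz=t(xy\cdot z)$
and $ux\cdot(vy\cdot wz)=t(x\cdot yz)$ for $u$, $v$, $w\in V$, with the same
element $t=uv^{x^{-1}}w^{(xy)^{-1}}\in V$.
\end{proof}

By (ii), every characteristic subgroup of $V$ is normal in $Q$.

\subsection{Bol reflections}

The \emph{$3$-net} of $Q$ has three \emph{pencils} of \emph{parallel lines},
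$\{X_a\}$, $\{Y_a\}$, $\{Z_a\}$, where $a\in Q$. Its \emph{points} are the
triples $\{X_x,Y_y,Z_{xy}\}$. For every line $\ell$ there is a unique
collineation $\sigma(\ell)$, the \emph{reflection} in $\ell$, that fixes $\ell$
and interchanges the other two lines through each point of $\ell$, see \cite{HN}.
Explicitly,
\begin{align*}
    \sigma(X_m)&:\ X_a\mapsto X_{ma^{-1}m},\quad Y_a\leftrightarrow Z_{ma},\\
    \sigma(Y_m)&:\ Y_a\mapsto Y_{ma^{-1}m},\quad X_a\leftrightarrow Z_{am},\\
    \sigma(Z_m)&:\ Z_a\mapsto Z_{ma^{-1}m},\quad X_a\leftrightarrow Y_{a^{-1}m}.
\end{align*}
Let $\Gamma$ be the group generated by all reflections. We have
$\sigma(\ell)^g=\sigma(\ell g)$ for $g\in\Gamma$, so all reflections are
conjugate. Throughout, $\tau$, $\tau'$ are reflections in nonparallel lines,
$\rho=\tau\tau'$, and $S=\langle\tau,\tau'\rangle$. Then $S\cong S_3$, and its
involutions are the reflections in the three lines through one point.

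A \emph{shift along $\tau$} is a product $\tilde\tau\tau$, where $\tilde\tau$ and
$\tau$ are reflections in lines of the same pencil. Let $G_i$ be generated by the
shifts of the $i$th pencil, and let $G=\langle G_1,G_2,G_3\rangle$. Then $G$
preserves each pencil, $G_i\unlhd G\unlhd\Gamma$, and $\Gamma=GS$. For $c\in G$,
the commutator $[c,\tau]=c^{-1}c^\tau=\tau^c\tau$ is a shift along $\tau$.
Listing the actions on the three pencils, we have
\begin{equation}\label{eq:shifts}
\begin{aligned}
    \lambda_m=\sigma(X_1)\sigma(X_m)&=(L_mR_m,\ L_m^{-1},\ L_m),\\
    \mu_m=\sigma(Y_1)\sigma(Y_m)&=(R_m^{-1},\ L_mR_m,\ R_m),\\
    \sigma(Z_1)\sigma(Z_m)&=(L_m,\ R_m,\ L_mR_m).
\end{aligned}
\end{equation}
Thus $G$ induces $\mlt{Q}$ on each pencil. The next lemma is the triality
relation.

\begin{lemma}\label{lm:shift}
Let $b$ be a shift along $\tau$, and put $b_1=b$, $b_2=b^\rho$, $b_3=b^{\rho^2}$.
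Then $b^\tau=b^{-1}$, all powers of $b$ are shifts along $\tau$, the elements
$b_i$ commute, and $b_1b_2b_3=1$. Consequently, $G=G_iG_j$ for $i\ne j$, and a
shift that is central in a factor group of $\Gamma$ is trivial there.
\end{lemma}
\begin{proof}
Clearly $b^\tau=b^{-1}$. Every $b^k\tau$ is conjugate under $\langle b\rangle$ to
$\tau$ or $b\tau$, so it is a reflection of the same pencil. Hence
$(b^{\pm1}\rho)^3=1$, that is, $b_1b_3b_2=1=b_2b_3b_1$. A central shift satisfies
$b^2=b^3=1$.
\end{proof}

Let $M\le G$ be normal in $\Gamma$. Call two parallel lines equivalent if their
reflections agree modulo $M$. This relation is $\Gamma$-invariant, so on each
pencil its classes are the cosets of the normal subloop
\begin{displaymath}
    K(M)=\{x\in Q;\;\lambda_x\in M\}.
\end{displaymath}
The group $\Gamma$ acts on the net of every factor loop of $Q$, and $M$ acts
trivially on the net of $Q/K(M)$. Note that $K(1)=1$ and
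$K(M_1\cap M_2)=K(M_1)\cap K(M_2)$.

\subsection{Finite groups}

Liebeck \cite{Li} proved the following, using the classification of finite simple
groups. \emph{If $U$ is a nonabelian finite simple group and
$S_3\cong\langle\tau,\rho\rangle\le\aut{U}$ satisfies
$[u,\tau][u,\tau]^\rho[u,\tau]^{\rho^2}=1$ for all $u\in U$, then
$U\cong\PO_8^+(q)$ and $\langle\tau,\rho\rangle$ is conjugate to the group of
graph automorphisms. Every nonassociative finite simple Moufang loop is a Paige
loop.}

In this situation $\tau$ is induced by an orthogonal reflection, it commutes with
some of its other $U$-conjugates, and $C_U(\tau)$ is the simple group
$\Omega_7(q)$. The group $\out{U}$ is the direct product of $S_3$ or $S_4$ with a
cyclic group, and $\tau$ maps to a transposition. The Schur multiplier of $U$ is
a $2$-group. See \cite{Atlas,Kl}. We also use the Odd Order Theorem and standard
results of Baer--Suzuki, Clifford, Dickson, Frobenius and Gasch\"utz.

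\section{Chief factors of the reflection group}

In this section and the next, $Q$ has no subloop of index two.

Let $U$ be a chief factor of $\Gamma$ that is a section of $G$. Call $U$
\emph{ordinary} if either $G$ acts trivially on $U$, or
$U=U_1\times U_2\times U_3$, where $\Gamma$ permutes the factors as it permutes
the pencils and the reflections of the $i$th pencil centralize $U_i$. Otherwise
call $U$ \emph{exceptional}. Our aim is to find the loops $Q/K(C_G(U))$ for
exceptional $U$.

\begin{lemma}\label{lm:parity}
Suppose that a set of lines contains one or three of the lines through each
point. Then it is a pencil or the set of all lines.
\end{lemma}
\begin{proof}
Let $e_i:Q\to\mathbb Z_2$ be the characteristic function of the set on the $i$th
pencil. Then $e_1(x)+e_2(y)+e_3(xy)=1$, so $x\mapsto e_3(x)+e_3(1)$ is a
homomorphism. It must be trivial. Hence $e_3$ is constant, and so are $e_1$ and
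$e_2$.
\end{proof}

\begin{proposition}\label{pr:nonabelian}
Let $U$ be nonabelian and exceptional. Then $U\cong\PO_8^+(q)$,
$C_U(\tau)\cong\Omega_7(q)$, $G$ induces only inner automorphisms on $U$, and
$Q/K(C_G(U))$ is a Paige loop.
\end{proposition}
\begin{proof}
Let $T$ be a simple direct factor of $U$, and consider its stabilizer in $S$. We
apply Lemma \ref{lm:shift} to $b=[t,\tau]$, where $t\in T$. If the stabilizer is
trivial then the $T$-component of $b_1b_2b_3$ is $t^{-1}$, which is absurd. If it
is $\langle\rho\rangle$ then $t$ commutes with $t^\rho$. The same holds with
$\tau^s$ in place of $\tau$ for any $s\in T$, so $t$ commutes with all
$(sts^{-1})^\rho$, which is again absurd. If the stabilizer has order two, we may
assume that it is $\langle\tau\rangle$. Then $b_1$, $b_2$, $b_3$ lie in three
different factors, so $b=1$ and $\tau$ centralizes $T$.

By Lemma \ref{lm:parity}, the lines whose reflections normalize $T$ form a pencil
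or the set of all lines. In the first case the same is true of every simple
factor, and $U$ is ordinary. Hence $U=T$.

The elements $\rho$ do not all act trivially on $U$, since every shift is a
product of two of them. So Liebeck's theorem applies at some point of the net.
Then some $[u,\tau]$ has order two, and this holds for every reflection $\tau$.
As $b_1b_2b_3=1$, no $\rho$ acts trivially, and Liebeck's theorem applies at
every point. Thus $\Gamma\to\out{U}$ can be viewed as a homomorphism to $S_4$
that sends reflections to transpositions and is injective on each $S$. For each
of the four letters, Lemma \ref{lm:parity} applies to the lines whose reflections
fix that letter. Hence reflections of the same pencil have the same image, and
$G$ maps trivially to $\out{U}$.

The multiplication group of the nontrivial loop $Q/K(C_G(U))$ is a factor of
$G/C_G(U)\cong U$, so it is a nonabelian simple group. This loop is therefore
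simple and not associative.
\end{proof}

Let $k$ be an algebraically closed field of characteristic $p>0$. A
finite-dimensional $k\Gamma$-module $W$ is a \emph{triality module} if
\begin{equation}\label{eq:triality}
    \sum_{s\in S}\sgn(s)s=(1-\tau)(1+\rho+\rho^2)=0\quad\text{on $W$}
\end{equation}
for all choices of $\tau$, $\tau'$. Bars will denote images in $\mathrm{GL}(W)$.

\begin{lemma}\label{lm:permuted}
Let a triality module $W$ be a direct sum of nonzero subspaces permuted by $S$.
Let $W_0$ be one of them, and let $S_0$ be its stabilizer in $S$. Then:
\begin{enumerate}
\item[(i)] $S_0\ne 1$, and if $|S_0|=2$ then $S_0$ acts trivially on $W_0$,
\item[(ii)] if $S_0=\langle\rho\rangle$, and if a shift $b$ along $\tau$
preserves all the subspaces and acts as a $p'$-element, then $b$ acts trivially
on $W_0$.
\end{enumerate}
In particular, every weight on $W$ of an abelian $S$-invariant $p'$-subgroup of
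$\bar G$ is fixed by some reflection in $S$.
\end{lemma}
\begin{proof}
Taking the $W_0$-component in \eqref{eq:triality}, we get
$\sum_{s\in S_0}\sgn(s)s=0$ on $W_0$. This proves (i).

In (ii), each reflection $b^j\tau$ permutes the subspaces as $\tau$ does, so
$1+b^j\rho+(b^j\rho)^2=0$ on $W_0$. Decompose $W_0$ into weight spaces of
$\langle b_1,b_2,b_3\rangle$. The equation with $j=0$ shows that $\rho$ preserves
each of them. On such a space all $b_i$ act as the same scalar $\zeta$, and
$\zeta^3=1$. If $\zeta\ne1$ then $p\ne3$ and some $\zeta^j\rho$ has eigenvalue
$1$, contradicting the equation.

Finally, if a weight $\chi$ had stabilizer $\langle\rho\rangle$, then (ii) would
give $\chi([c,\tau])=1$ for all $c$ in the subgroup, and $\tau$ would fix $\chi$.
\end{proof}

\begin{lemma}\label{lm:abelian}
Let $U$ be a chief factor of $\Gamma$ in $G$ that is a $p$-group. Then
$U\otimes k$ is a triality module. If $C_U(G_i)\ne1$ for some $i$ then $U$ is
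ordinary.
\end{lemma}
\begin{proof}
The relation $b_1b_2b_3=1$ for $b=[u,\tau]$ is \eqref{eq:triality}. Suppose that
the conjugate subgroups $U_i=C_U(G_i)$ are nontrivial and that $G$ acts
nontrivially. Then $U=U_1U_2U_3$ and $C_U(G)=1$. The $G$-module $U$ is completely
reducible, and no irreducible submodule is centralized by two of the groups
$G_i$, as $G=G_iG_j$. So the product is direct, and Lemma \ref{lm:permuted}(i)
finishes the proof.
\end{proof}

Call an irreducible triality module \emph{exceptional} if $G_1$ fixes no nonzero
vector in it.

\begin{lemma}\label{lm:homogeneous}
Let $W$ be exceptional, and let $L\le\bar G$ be normal in $\bar\Gamma$. Assume
that for every reflection $\tau$, the group $L$ is generated by elements $c$ such
that $[c,\tau]$ is a $p'$-element. Then $W$ is a homogeneous $L$-module. In
particular, every abelian normal subgroup of $\bar\Gamma$ in $\bar G$ consists of
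scalars.
\end{lemma}
\begin{proof}
Let $W_0$ be a homogeneous component. If its stabilizer in $S$ is
$\langle\rho\rangle$, then $c$ and $c^\tau$ agree on $W_0$ for all $c\in L$, by
Lemma \ref{lm:permuted}(ii). But then $W_0\tau\cong W_0$, a contradiction. So
Lemma \ref{lm:parity} applies to the lines whose reflections preserve $W_0$. If
they form a pencil then some $G_i$ is trivial on $W_0$, by Lemma
\ref{lm:permuted}(i). Hence all reflections preserve $W_0$, and $W=W_0$. For the
last claim, recall that $\bar\Gamma$ has no nontrivial normal $p$-subgroup.
\end{proof}

\begin{proposition}\label{pr:modules}
Let $W$ be exceptional, and let $Z$ be the group of scalars in $\bar G$. Then one
of the following holds:
\begin{enumerate}
\item[(i)] $W=V\otimes V\otimes V$ with $\dim V=2$, $S$ permutes the factors, and
$Q/K(C_G(W))\cong\PSL_2(q)$ for some $q\ge3$. If $p=2$ then $\bar G$ contains a
nonsolvable subgroup of $\mathrm{SL}(V)\otimes1\otimes1$.
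\item[(ii)] $\bar G/Z$ is a nontrivial direct product of nonabelian exceptional
chief factors.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $|\bar G|$, for all $p$ at once. By Lemma \ref{lm:shift}, a
shift that acts as a scalar acts trivially. Hence $\bar G\ne Z$. Let $Y=L/Z$ be a
minimal normal subgroup of $\bar\Gamma/Z$ contained in $\bar G/Z$. By Lemma
\ref{lm:homogeneous}, $Z(L)=Z$.

\emph{Case 1: $G$ acts trivially on $Y$.} Then $Y$ is an irreducible $S$-module.
It is either cyclic or generated by the images of $b_1$, $b_2$ for some
$b=[c,\tau]$ with $c\in L$. In both cases $L$ is abelian. So this case does not
occur.

\emph{Case 2: $Y=Y_1\times Y_2\times Y_3$ is ordinary, and $G$ acts
nontrivially.} Let $E_i$ be the preimage of $Y_i$ in $L$. For $i\ne j$, the
commutator is a $G$-invariant bimultiplicative map $Y_i\times Y_j\to Z$. It is
trivial, since $G_i$ centralizes $Y_i$ while $[Y_j,G_i]=[Y_j,G]=Y_j$. A
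reflection $\tau$ of the $i$th pencil centralizes $E_i$, because the shifts
$[c,\tau]$ with $c\in E_i$ are scalar. Each $E_i$ is generated by $p'$-elements
$c$, and $c$ commutes with $c^\tau$ for every reflection $\tau$. So $W$ is a
homogeneous $L$-module by Lemma \ref{lm:homogeneous}.

It follows that $E_i$ spans a full matrix algebra $A_i\cong\End{V}$ with
$\dim V\ge2$, and $\End{W}=A_1\otimes A_2\otimes A_3\otimes A_0$, where $A_0$ is
the centralizer of $L$. Identify $A_1$, $A_2$, $A_3$ by means of $S$. Then
$W=V^{\otimes3}\otimes W'$ as an $S$-module, where $S$ permutes the first three
factors and $A_0=\End{W'}$. Let $v_1$, $v_2,\dots$ be a basis of $V$. Lemma
\ref{lm:permuted}(i), applied to $v_1\otimes v_2\otimes v_3\otimes W'$, shows
that $\dim V\ge 3$ is impossible. Applied to
$v_1\otimes v_2\otimes v_2\otimes W'$, it shows that $S$ is trivial on $W'$. Thus
$S$ centralizes $A_0$. As this holds at every point of the net, $\Gamma$
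centralizes $A_0$, and $A_0=k$.

The reflections in $X_x$, $Y_y$, $Z_z$ induce isomorphisms $\alpha_x:A_2\to A_3$,
$\beta_y:A_1\to A_3$, $\gamma_z:A_1\to A_2$, and $\beta_y=\gamma_{xy}\alpha_x$.
Identify the algebras so that $\alpha_1=\beta_1=\gamma_1=1$. Then
$\beta_x=\gamma_x=\alpha_x^{-1}$, so $x\mapsto\alpha_x$ is a homomorphism
$Q\to\PGL_2(k)$. Its kernel consists of those $x$ for which $\lambda_x$ is
scalar, so it is $K(C_G(W))$. Its image is the group induced on $A_3$ by
$G=G_1G_3$. This group is irreducible and has no subgroup of index two. By
Dickson's list it is $A_4\cong\PSL_2(3)$, $A_5\cong\PSL_2(5)$, or another
$\PSL_2(q)$ with $q\ge3$. If $Y_1$ is abelian then $|Y_1|=(\dim V)^2=4$, which
forces $p\ne2$. Otherwise $E_1'$ is nonsolvable. We have proved (i).

\emph{Case 3: $Y$ is abelian and exceptional.} We show that this case does not
occur. Here $Y$ is an elementary abelian $r$-group with $r\ne p$, and the
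commutator is a nondegenerate $\Gamma$-invariant alternating form
$\langle\,,\rangle$ on $Y$. If $Z\le B\le L$ and $B$ is abelian, conjugation by
$L$ multiplies a weight of $B$ by an arbitrary character of $B/Z$. So every
character of $B$ that is the identity map on $Z$ is a weight of $B$ on $W$.

Let $r$ be odd. Choose $c\in L$ with $b=[c,\tau]\notin Z$. The shift $b^r$ is
scalar, so $b^r=1$. If $b_1$, $b_2$ were independent modulo $Z$, the group
$\langle b_1,b_2\rangle Z$ would have a weight with values $\zeta$, $\zeta$,
$\zeta^{-2}$ on $b_1$, $b_2$, $b_3$, where $\zeta$ has order $r$. Each reflection
in $S$ inverts some $b_i$, so none would fix this weight, contrary to Lemma
\ref{lm:permuted}. Thus $\langle bZ\rangle$ is $S$-invariant, and $\tau'$ inverts
$bZ$ just as $\tau$ does. Since $\tau'$ is arbitrary, some $G_i$ centralizes
$bZ$, contrary to Lemma \ref{lm:abelian}.

Let $r=2$, write $Y$ additively, and put $D=Y(1+\tau)$. Then $D$ is totally
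isotropic, and $D\cap D\rho=0$ by \eqref{eq:triality}. The form
$\langle u,v\rho\rangle$ on $D$ is alternating, because $b_1$ and $b_2$ commute
for every shift $b$. If $\dim D\ge3$, this form vanishes on a plane $D_0$. The
preimage of $D_0\oplus D_0\rho$ in $L$ is then abelian and $S$-invariant. It has
$16$ weights, and each of the three reflections fixes at most $4$ of them,
contrary to Lemma \ref{lm:permuted}. Hence $\dim D\le2$.

The irreducible constituents $W^*$ of $Y\otimes\overline{\F}_2$ are Galois
conjugate and exceptional. The group $G^*=G/C_G(Y)$ acts faithfully on each of
them and is smaller than $\bar G$, so $W^*$ satisfies (i) or (ii).

If $W^*$ satisfies (i) then $1+\tau$ has rank $2$ on it, so
$W^*=Y\otimes\overline{\F}_2$. The nonsolvable subgroup in (i) has an element of
prime order greater than $3$, with eigenvalues $\zeta^{\pm1}$ on $W^*$. The set
$\{\zeta,\zeta^{-1}\}$ is not closed under squaring, although $W^*$ is defined
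over $\F_2$. This is a contradiction.

If $W^*$ satisfies (ii) then $\Gamma$ centralizes $G^*/(G^*)'$, so $G^*$ is
perfect by Lemma \ref{lm:shift}. Its group of scalars has odd order, and is
therefore trivial, the relevant Schur multipliers being $2$-groups. Hence
$C_{G^*}(\tau)$ is a direct product of groups $\Omega_7(q)$, and it acts
trivially on $D$, as $\mathrm{GL}(D)$ is solvable. By the Baer--Suzuki theorem,
$G^*$ contains a shift $b\ne1$ along $\tau$ of odd order. A nontrivial weight
$\chi$ of $\langle b_1,b_2,b_3\rangle$ on $Y\otimes\overline{\F}_2$ is fixed by
exactly one reflection in $S$, and we can choose $\chi$ so that this reflection
is $\tau^\rho$. Then $\chi(b_2)=1\ne\chi(b_3)$. For a vector $w\ne0$ of weight
$\chi$, the element $b_2b_3^{-1}\in C_{G^*}(\tau)$ multiplies the nonzero vector
$w+w\tau\in D\otimes\overline{\F}_2$ by $\chi(b_3)^{-1}\ne1$. This is again a
contradiction.

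\emph{Case 4: every choice of $Y$ is nonabelian and exceptional.} Then $G$
induces inner automorphisms on each $Y$, by Proposition \ref{pr:nonabelian}. So
$\bar G/Z$ is the direct product of these groups and their common centralizer.
The latter contains no minimal normal subgroup of $\bar\Gamma/Z$, so it is
trivial, and (ii) holds.
\end{proof}

\begin{corollary}\label{cr:exceptional}
If $U$ is an exceptional chief factor then $Q/K(C_G(U))$ is either a group
$\PSL_2(q)$ with $q\ge3$ or a subdirect product of one or more Paige loops.
\end{corollary}
\begin{proof}
By Proposition \ref{pr:nonabelian} we can assume that $U$ is abelian. The
irreducible constituents $W$ of $U\otimes k$ are Galois conjugate, so
$C_G(W)=C_G(U)$, and they are exceptional by Lemma \ref{lm:abelian}. Apply
Proposition \ref{pr:modules}. In case (ii), a shift that centralizes all direct
factors $T$ of $\bar G/Z$ is scalar, hence trivial on $W$. So $K(C_G(W))$ is the
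intersection of the subloops $K(C_G(T))$, and Proposition \ref{pr:nonabelian}
applies.
\end{proof}

\section{Moufang loops with no subloop of index two}

We are ready for the structure theorem.

\begin{theorem}\label{th:main}
Let $Q$ be a finite Moufang loop with no subloop of index two. Then $Q$ has
normal subloops $K$ and $P\ge N(Q)$ such that:
\begin{enumerate}
\item[(i)] $Q/K$ is a subdirect product of (possibly zero) groups $\PSL_2(q)$,
$q\ge3$, and Paige loops,
\item[(ii)] $KP/P\le Z(Q/P)$,
\item[(iii)] $P/N(Q)$ is nilpotent.
\end{enumerate}
If $O_{p'}(Q)=1$ then $P$ can be chosen so that $P/N(Q)$ is a $p$-loop.
\end{theorem}

Let $M$ be the intersection of the groups $C_G(U)$ over all exceptional $U$, with
$M=G$ if there are none. Put $K=K(M)$. Then (i) holds by Corollary
\ref{cr:exceptional}.

Fix $x\in K$ and $y\in Q$. The commutator $g=[\lambda_x,\mu_y]$ lies in the
normal subgroup $E=M\cap G_1\cap G_2$ of $G$. By \eqref{eq:shifts}, $g$ acts on
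the third pencil as $[L_x,R_y]$, and $Y_ag=Y_{ca}$ for $a\in\langle x,y\rangle$,
where $c=[y^{-1},x]$.

\begin{lemma}\label{lm:orbits}
The element $g$ preserves every orbit of $F(G)$ on the third pencil.
\end{lemma}
\begin{proof}
The group $E\cap G_3$ centralizes all chief factors of $\Gamma$ in $G$, whether
ordinary or exceptional. Hence $[E,G_3]\le E\cap G_3\le F(G)$, and $g$ commutes
with $G_3$ on the set of orbits of $F(G)$.

The orbit of $Z_1$ under $G_3$ corresponds to a normal subloop that contains all
squares. A Moufang loop of exponent two is an abelian group, so this subloop is
$Q$, and $G_3$ is transitive on the third pencil. As $g$ fixes $Z_1$, we are
done.
\end{proof}

\begin{lemma}\label{lm:pelement}
Let $p$ be a prime and $O=O_{p'}(F(G))$. Then the order of $c$ modulo the nucleus
of $Q/K(O)$ is a power of $p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:orbits}, $g$ centralizes the reflections $\tau$ of the third
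pencil modulo $F(G)$. Let $U=H/H_0$ be a chief factor of $\Gamma$ with
$O\le H_0<H\le F(G)$, and suppose that $h\in E$ centralizes these reflections
modulo $H$. We claim that $h^p$ centralizes them modulo $H_0$.

Calculating modulo $H_0$, we have $\tau^h=b\tau$ for a shift $b\in U$. If $U$ is
exceptional or centralized by $G$ then $h$ centralizes $b$. Otherwise write
$b=(u_1,u_2,u_3)\in U_1\times U_2\times U_3$, identifying the factors by means of
$S$. Then $b^\tau=b^{-1}$ gives $u_1u_2=1$, and $b_1b_2b_3=1$ gives
$u_1u_2u_3=1$. So $b\in U_1U_2$, and $h\in G_1\cap G_2$ again centralizes $b$.
Thus $\tau^{h^p}=b^p\tau=\tau$, as claimed.

It follows that for some power $m$ of $p$, the collineation $g^m$ acts on the net
of $Q/K(O)$ as a triple $(\alpha,\beta,1)$. This means that
$u\alpha\cdot v\beta=uv$ for all $u$, $v$ in this loop. With $d=1\beta=c^m$ we
get $u\alpha=ud^{-1}$, $v\beta=dv$, and then $u(dv)=(ud)v$. So $c^m$ is nuclear.
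\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $p$ and $O$ be as in Lemma \ref{lm:pelement}. Let $N_p$ be the preimage in
$Q$ of the nucleus of $Q/K(O)$, and let $P_p/N_p$ be the largest normal
$p$-subloop of $Q/N_p$.

The orbit of $Z_1$ under $F(G)$ corresponds to a normal subloop $F_0$ of $Q$. Its
image in $Q/K(O)$ is an orbit of the $p$-group $F(G)/O$, so $F_0\le P_p$. By
Lemma \ref{lm:orbits}, $L_x$ and $R_y$ commute modulo $F_0$ for all $x\in K$,
$y\in Q$. Hence $\tilde K=KP_p/P_p$ lies in the nucleus of $Q/P_p$.

By Lemma \ref{lm:pelement}, the commutator of an element of $\tilde K$ with any
element of $Q/P_p$ is a $p$-element. So for a prime $r\ne p$, every element of
$\tilde K$ that normalizes an $r$-subgroup centralizes it. By the theorem of
Frobenius, $\tilde K$ has a normal $r$-complement for each $r\ne p$, and thus a
normal Sylow $p$-subgroup. This subgroup is normal in $Q/P_p$, so it is trivial.
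Then all the above commutators are trivial, and $\tilde K\le Z(Q/P_p)$.

The groups $O_{p'}(F(G))$ intersect trivially, so the subloops $N_p$ intersect in
$N(Q)$. Let $P$ be the intersection of the subloops $P_p$. Then (ii) holds, and
$P/N(Q)$ embeds into the product of the $p$-loops $P_p/N_p$, which gives (iii).

If $O_{p'}(Q)=1$ then $O$ has trivial orbits on every pencil. So $O=1$,
$N_p=N(Q)$, and we can take $P=P_p$.
\end{proof}

\begin{corollary}\label{cr:composition}
If a finite Moufang loop $Q$ has no subloop of index two then every composition
factor of $Q/N(Q)$ is cyclic, a group $\PSL_2(q)$, or a Paige loop.
\end{corollary}

The groups $\PSL_2(q)$ cannot be left out, as the extensions constructed in
\cite{GZ2} show. Nor can the assumption on $Q$: for any nonabelian simple group
$H$, the Chein loop $M(H,2)$ of \cite{Ch} contains $H$ with index two and has
trivial nucleus.

\section{Moufang loops of odd order}

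In this section $Q$ has odd order. Then $K=Q$ in Theorem \ref{th:main}, since the
loops in part (i) have even order. We therefore have:

\begin{corollary}\label{cr:odd}
The derived subloop of $Q/N(Q)$ is nilpotent. It is a $p$-loop if $O_{p'}(Q)=1$.
\end{corollary}

The next statement is a form of Cs\"org\H{o}'s theorem \cite{Cs}. It now has a
short proof.

\begin{proposition}\label{pr:minimalnormal}
Every minimal normal subloop $V$ of $Q$ is an elementary abelian group contained
in $N(Q)$.
\end{proposition}
\begin{proof}
The elements $\lambda_v$, $v\in V$, act trivially on the net of $Q/V$. So there
is a minimal normal subgroup $U$ of $\Gamma$ in $G$ that acts trivially on this
net. By Corollary \ref{cr:exceptional}, $U$ is ordinary, and thus some
$1\ne(\alpha,\beta,\gamma)\in U$ centralizes $G_1$. By \eqref{eq:shifts}, $\beta$
and $\gamma$ commute with all left translations. Hence they are the right
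translations by $1\beta$ and $1\gamma$, and these elements lie in $V\cap N(Q)$.
They are not both trivial, so $V\le N(Q)$. Now $V$ is a characteristically simple
group of odd order.
\end{proof}

By Lemma \ref{lm:nuclear}, $Q$ acts irreducibly on each of its chief factors by
conjugation, and $L(x,y)$, $R(x,y)$ act trivially. Let $F(Q)$ be the intersection
of the kernels of these actions. It contains $A(Q)$.

A subloop that centralizes the factors of a chief series is nilpotent, since its
intersections with the series form a central series. Conversely, the primary
components of a nilpotent normal subloop are normal in $Q$, because inner
mappings preserve powers. A normal $p$-subloop centralizes the chief factors of
order prime to $p$, and by irreducibility it centralizes the remaining ones too.
So $F(Q)$ is the largest nilpotent normal subloop of $Q$.

\begin{theorem}\label{th:inn}
Let $Q$ be a Moufang loop of odd order. Then all $L(x,y)$ and $R(x,y)$ lie in
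$F(\inn{Q})$, and $x\mapsto T(x)$ induces an isomorphism
$Q/F(Q)\cong\inn{Q}/F(\inn{Q})$.
\end{theorem}
\begin{proof}
Let $I$ be the group of inner mappings that are trivial on all chief factors. It
contains all $L(x,y)$ and $R(x,y)$, and $x\mapsto T(x)I$ is a homomorphism onto
$\inn{Q}/I$ with kernel $F(Q)$. We must show that $I=F(\inn{Q})$.

Suppose first that $O_{p'}(Q)=1$, so that $F(Q)$ is a $p$-loop. On the group
$Q/A(Q)$ and on all chief factors, any $\varphi\in I$ acts as a single
conjugation $T(x)$, and necessarily $x\in F(Q)$. So $\varphi^m$ is trivial modulo
$A(Q)$ for some power $m$ of $p$. Let $H/H_0$ be a chief factor with $H\le A(Q)$,
and let $\psi\in I$ be trivial modulo $H$. In $Q/H_0$ we have $y\psi=yv$ with
$v\in H/H_0$, so $y\psi^p=yv^p=y$ by Lemma \ref{lm:nuclear}(ii). Descending along
a chief series, we see that $I$ is a $p$-group. In general, $Q$ embeds into the
product of the loops $Q/O_{p'}(Q)$, and so $I$ is nilpotent.

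Conversely, let $\varphi$ lie in a normal $r$-subgroup of $\inn{Q}$, and let $V$
be a chief factor of order a power of $p$. Passing to a factor loop, we can
assume that $V$ is a minimal normal subloop. If $r=p$ or $V\le Z(Q)$ then
$\varphi$ is trivial on $V$. Otherwise $V\cap Z(Q)=1$. By Lemma
\ref{lm:nuclear}(ii), $\varphi^{-1}T(v)\varphi=T(v\varphi)$ for $v\in V$, and
$T(V)$ is a normal $p$-subgroup of $\inn{Q}$. It commutes with $\varphi$, so
$v^{-1}\cdot v\varphi\in V\cap Z(Q)=1$. Hence $\varphi\in I$.
\end{proof}

\begin{theorem}\label{th:split}
Let $Q$ be a Moufang loop of odd order. Then $Q=N(Q)H$ for some subloop $H$ such
that $H'$ is nilpotent.
\end{theorem}
\begin{proof}
We first show that $Q'$ centralizes every chief factor $V$ below $A(Q)$. If $V$
is a $p$-group, it survives in $Q/O_{p'}(Q)$, so we can assume that
$O_{p'}(Q)=1$. Now $N(Q)$ centralizes $A(Q)$ by Lemma \ref{lm:nuclear}(i). By
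Corollary \ref{cr:odd}, $Q'$ induces on $V$ a normal $p$-subgroup of an
irreducible group, so it acts trivially.

Let $H$ be a subloop minimal with respect to $N(Q)H=Q$. By minimality, the image
of $N(Q)\cap H$ in the group $H/A(H)$ lies in the Frattini subgroup. The
corresponding factor group is a factor of $Q/N(Q)$, so its derived subgroup is
nilpotent by Corollary \ref{cr:odd}. By the theorem of Gasch\"utz, $(H/A(H))'$ is
nilpotent. Together with the first paragraph applied to $H$, this shows that $H'$
centralizes a chief series of $H$ through $A(H)$.
\end{proof}

Thus $Q$ is a homomorphic image of the semidirect product $H\ltimes N(Q)$, which
is a subloop of the direct product of $H$ and the group $(H/A(H))\ltimes N(Q)$.
In particular, an identity holds in all Moufang loops of odd order as soon as it
holds in those that are groups and in those whose derived subloop is nilpotent.

The isomorphism \eqref{eq:fitting} gives no information on nilpotency classes,
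and we leave the following question open.

\begin{problem}
Is the difference between the nilpotency classes of $Q$ and $\inn{Q}$ bounded as
$Q$ ranges over all finite nilpotent Moufang loops?
\end{problem}

\section{The orders of nonassociative Moufang loops}

\begin{theorem}\label{th:orders}
Let $n$ be odd. There is a nonassociative Moufang loop of order $n$ if and only
if $n$ is divisible by one of the following numbers:
\begin{enumerate}
\item[(i)] $3^4$,
\item[(ii)] $p^5$, where $p$ is a prime,
\item[(iii)] $qp^3$, where $p$, $q$ are primes and $q$ divides $p-1$.
\end{enumerate}
\end{theorem}

Call a nonassociative Moufang loop \emph{minimal} if all its proper subloops and
proper factor loops are groups. Until the proof of Theorem \ref{th:orders}, $Q$
is a minimal loop of odd order.

Then $A=A(Q)$ is the unique minimal normal subloop of $Q$. By Proposition
\ref{pr:minimalnormal}, it is an elementary abelian $p$-group contained in
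$N(Q)$, and $O_{p'}(Q)=1$. Hence $\bar Q=Q/N(Q)$ is a group, and $\bar Q'$ is a
$p$-group by Corollary \ref{cr:odd}. So $\bar Q=PB$, where $P$ is a normal Sylow
$p$-subgroup and $B$ is an abelian $p'$-subgroup.

We write $A$ additively. By Lemma \ref{lm:nuclear}, it is an irreducible right
$\bar Q$-module, so $P$ acts trivially on it, and the associator induces a
mapping $f:\bar Q^3\to A$.

\begin{lemma}\label{lm:identities}
For all $w$, $x$, $y$, $z\in\bar Q$ and all integers $m$:
\begin{enumerate}
\item[(i)] $f(wx,y,z)+f(w,x,yz)=f(w,x,y)z+f(w,xy,z)+f(x,y,z)$,
\item[(ii)] $f(x,y,z)=-f(y,x,z)$,
\item[(iii)] $f(x,y,z)=-f(z^{-1},y^{-1},x)yz$,
\item[(iv)] $f(x^{m+1},y,z)=f(x^m,y,z)+f(x,x^myx^{-m},z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As associators are nuclear, (i) results from the two ways of passing from
$((wx)y)z$ to $w(x(yz))$. In $Q$ we have
\begin{equation}\label{eq:inner}
    zL(y,x)=z[x,y,z]^{-1},\qquad xR(y,z)=x[x,y,z]^{(yz)^{-1}},
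\end{equation}
so (ii) and (iii) follow from \eqref{eq:LR} and Lemma \ref{lm:nuclear}.

The Moufang identity $(x\cdot yx)z=x(y\cdot xz)$ says that
$f(x,yx,z)+f(y,x,z)=0$. Hence $f(x,yx,z)=f(x,y,z)$. By diassociativity, (i) for
the quadruple $(x,x^m,y,z)$ reads $f(x^{m+1},y,z)=f(x,x^my,z)+f(x^m,y,z)$, and
(iv) follows.
\end{proof}

\begin{lemma}\label{lm:triple}
If $Q$ is not a $p$-loop then $f(x,u,v)\ne0$ for some $x\in B$ and $u$, $v\in P$.
\end{lemma}
\begin{proof}
If $B=1$ then the preimage $H$ of a Sylow $p$-subgroup of $Q/A$ satisfies
$N(Q)H=Q$. It is not associative, by Lemma \ref{lm:nuclear}(iii), so $Q=H$ is a
$p$-loop. Hence $B\ne1$, and $f$ vanishes on $P^3$ by minimality.

For $x$, $y\in B$ and $z\in\bar Q$, Lemma \ref{lm:identities}(iv) gives
$f(x^m,y,z)=mf(x,y,z)$. Since $x$ has order prime to $p$, we get $f(x,y,z)=0$.

Suppose that $f$ also vanishes on $B\times P\times P$, and recall that the
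vanishing of an associator does not depend on the order of its arguments. Let
$t$, $u$, $v\in P$ and $x$, $y\in B$. Lemma \ref{lm:identities}(i) for the
quadruples $(t,u,v,x)$ and $(t,u,x,y)$ gives $f(t,u,vx)=0$ and $f(t,ux,y)=0$. So
$f$ vanishes whenever two of its arguments lie in $P\cup B$. For $w\in P\cup B$
and $z\in\bar Q$, the quadruple $(w,z,u,x)$ now gives $f(w,z,ux)=0$. This says
that $w$ comes from $N(Q)$, that is, $w=1$, contrary to $B\ne1$.
\end{proof}

\begin{proposition}\label{pr:minimal}
Let $Q$ be a minimal nonassociative Moufang loop of odd order. Then either $|Q|$
is a prime power, or there are distinct primes $p$, $q$ such that $qp^{3d}$
divides $|Q|$, where $d$ is the multiplicative order of $p$ modulo $q$.
\end{proposition}
\begin{proof}
Assume that $Q$ is not a $p$-loop. For $x\in B$ and $u$, $v\in P$, put
$g_x(u,v)=f(x,u,v)$.

The preimage of $P$ in $Q$ is a normal subgroup with $A$ in its center. For
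preimages of $u$ and $x$, the mapping $L(u,x)$ has a companion in this subgroup,
so it restricts to an automorphism of it. By \eqref{eq:inner}, $g_x$ is additive
in its second argument. Parts (ii) and (iii) of Lemma \ref{lm:identities} give
\begin{displaymath}
    g_x(u,v)=-f(u,x,v)=f(v^{-1},x^{-1},u)x=-g_{x^{-1}}(v^{-1},u)x.
\end{displaymath}
Hence $g_x$ is additive in its first argument, too. It is alternating by
diassociativity, and the last display becomes $g_x(u,v)=-g_{x^{-1}}(u,v)x$. Lemma
\ref{lm:identities}(iv) with $m=-1$ now yields
\begin{equation}\label{eq:twist}
    g_x(x^{-1}ux,v)=-g_{x^{-1}}(u,v)=g_x(u,v)x^{-1}.
\end{equation}
Using Lemma \ref{lm:identities}(iv) once more, we obtain for $m\ge1$
\begin{equation}\label{eq:powers}
    g_{x^m}(u,v)=g_x(u,v)(1+x+\cdots+x^{m-1}).
\end{equation}

Choose $x$, $u$, $v$ as in Lemma \ref{lm:triple}. The abelian group $B$ acts
irreducibly on $A$, so it generates a field of endomorphisms. Let $\zeta$ be the
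image of $x$ in this field. If $\zeta=1$ then \eqref{eq:powers}, with $m$ the
order of $x$, gives $g_x(u,v)=0$. So $\zeta\ne1$. Let $q$ be a prime dividing the
order of $\zeta$. Then $q$ divides $|B|$, and the field $\F=\F_p(\zeta)$ has at
least $p^d$ elements. In particular, $|A|\ge p^d$.

The image of the homomorphism $P\to\mathrm{Hom}(P,A)$, $w\mapsto g_x(w,-)$, is an
$\F$-subspace by \eqref{eq:twist}. The images of $u$ and $v$ are linearly
independent, since $g_x(u,u)=g_x(v,v)=0\ne g_x(u,v)$. Therefore $|P|\ge p^{2d}$.
Finally, $|A||P||B|$ divides $|Q|$, because $A\le N(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:orders}]
A nonassociative Moufang loop of odd order $n$ has a subloop with a minimal
factor loop $Q$, and $|Q|$ divides $n$. Moufang loops of order $p$, $p^2$, $p^3$
are groups \cite{Ch}, and so are those of order $p^4$ for $p>3$ \cite{Le}. Hence
(i) or (ii) holds when $|Q|$ is a prime power. Otherwise Proposition
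\ref{pr:minimal} gives (iii) if $d=1$, and (ii) if $d\ge2$.

For the converse, we can take direct products with cyclic groups, so one example
of each type suffices. There is a nonassociative commutative Moufang loop of
order $3^4$ \cite{Bruck}, and there are nonassociative Moufang loops of order
$p^5$ for all $p>3$ \cite{NaVa}. Examples of type (iii) are due to Rajah
\cite{Ra}, and can be obtained as follows.

Let $\zeta\in\F_p^*$ have order $q$. In the Zorn vector matrix algebra over
$\F_p$, consider the matrices with diagonal entries $a\in\langle\zeta\rangle$ and
$1$, upper vector $(\alpha,0)$ with $\alpha\in\F_p^2$, and lower vector
$(0,0,s)$. They multiply according to
\begin{displaymath}
    (a,\alpha,s)(b,\beta,t)=(ab,\ \alpha+a\beta,\ bs+t+\det(\alpha,\beta)).
\end{displaymath}
Being a finite multiplicatively closed set of invertible elements of an
alternative algebra, they form a Moufang loop, of order $qp^3$. For
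$x=(\zeta,0,0)$, $u=(1,e_1,0)$ and $v=(1,e_2,0)$ we have
\begin{displaymath}
    xu\cdot v=(\zeta,\zeta(e_1+e_2),\zeta)\ne(\zeta,\zeta(e_1+e_2),1)=x\cdot uv,
\end{displaymath}
so this loop is not associative.
\end{proof}

Together with the theorem of Chein and Rajah \cite{CR} for even $n$, Theorem
\ref{th:orders} decides for every positive integer $n$ whether all Moufang loops
of order $n$ are groups.

\end{document}
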